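\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{cor}[te]{Corollary}
\newtheorem{fac}[te]{Fact}
\newtheorem{ex}[te]{Example}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$\par\vspace*{2mm}}
\def\la{\langle}
\def\ra{\rangle}
\def\B{{\mathbb B}}
\def\F{{\mathbb F}}
\def\M{{\mathbb M}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\fc{{\mathfrak c}}
\def\lc{\ell_\infty/c_0}
\def\MAK{{\rm MA}_\kappa({\rm K})}
\DeclareMathOperator{\rp}{rp}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Ev}{Ev}

\begin{document}
\begin{center}
{\large\bf INJECTIVITY OF REDUCED POWERS OF BANACH SPACES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
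\end{center}

\begin{abstract}
\noindent
For a Banach space $E$ let $\rp(E)=\ell_\infty(E)/c_0(E)$; thus $\rp(\R)=\lc$.
We solve the problem, raised by Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno,
of whether the injectivity of $\lc$ can reach beyond separable spaces.
Under Martin's Axiom, if $Y$ has density $<\fc$, then every operator $T$ from a subspace of $Y$ into $\lc$
has an extension $\widetilde T:Y\to\lc$ with
$$\|\widetilde T\|\le 2\|T\|,$$
and the constant $2$ is optimal.
Under the same axiom every isomorphism between subspaces of $\lc$ of density $<\fc$ extends to an automorphism.
It is consistent, with $\fc$ arbitrarily large, that operators from spaces of density $<\fc$ into $\lc$ extend to all superspaces.
Results of this kind were known for the domains $c_0(\kappa)$.
In contrast, in ZFC, the reduced power of $C(K)$ is not $\aleph_2$-injective
when $K$ is the Stone space of an infinite complete Boolean algebra.
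\end{abstract}

\section{Introduction}\label{S1}
The subject of this article is the extension of operators with values in reduced powers.
For a real Banach space $E$ we put $\rp(E):=\ell_\infty(E)/c_0(E)$, and $\rp^n$ denotes the $n$-th iterate of this operation.
The basic example is $\rp(\R)=\lc$.

Following \cite{ACCGM}, a space $E$ is called {\it $\kappa$-injective} iff
each operator $T:X\to E$, where $X\subset Y$ and $\dens Y<\kappa$, extends to $Y$.
It is {\it universally $\kappa$-injective} iff this holds whenever $\dens X<\kappa$, with no restriction on $Y$.
If the extensions can be chosen of norm $\le\lambda\|T\|$, we speak of (universal) {\it $(\lambda,\kappa)$-injectivity}.
The space $\lc$ is universally $(1,\aleph_1)$-injective.
By a theorem of Amir \cite{Amir} it is not injective, and it is not even $\fc^+$-injective (see \cite{ACCGM}).
Under CH these facts are complete, and otherwise they leave the following question.
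\begin{itemize}
\item[($\ast$)] {\it Can $\lc$ be $\aleph_2$-injective, or even universally $\aleph_2$-injective?}
\end{itemize}
This is the topic of Section 6.4.3 of \cite{ACCGM}; see Problem 12 there,
which is described in \cite{KR} as the main open problem on the injectivity of $\lc$.
Related questions about the groups $\Ext^2(Z,c_0)$ are asked in \cite{CCG,LHS}.

Two lines of earlier work bear on ($\ast$).
First, a Hausdorff gap rules out $(1,\aleph_2)$-injectivity in ZFC,
so the isometric and Boolean versions of the question have a negative answer.
Obstructions with larger constants come from the multiple gaps of Avil\'es and Todorcevic \cite{AT},
who also showed that under MA$_{\aleph_1}$ there are no $\aleph_1$-generated triple gaps.

Second, Koszmider and Rojek \cite{KR} treated the domains $c_0(\kappa)$, where $\omega<\kappa<\fc$.
They proved that each of the following statements is independent of ZFC with arbitrarily large continuum:
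every operator from $c_0(\kappa)$ into $\lc$ extends to every superspace;
every isomorphism between two copies of $c_0(\kappa)$ in $\lc$ extends to an automorphism.
These are the results closest to ours.

We answer both parts of ($\ast$) positively.
The argument has a loose parallel in Kurili\'c's analysis of reduced powers of collapsing algebras \cite{Kur}.
There a reduced power is handled through a preorder whose conditions are built one coordinate at a time.
Each condition has what we will call a {\it shape}, obtained by forgetting its ordinal labels, and there are few shapes.
When the factors have room for uncountably many labels,
conditions of the same shape can be labelled incompatibly, and cardinals collapse.
The factors of $\lc$ have no such room, and here a count of shapes works in the opposite direction:
after a suitable preparation, conditions of the same shape are compatible, at the price of a fixed factor in the norm.
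For large factors the labelling works again and yields a negative result in ZFC.

In Section \ref{S3} we adjoin a preorder $\Q_T$ to an extension problem
and show that Martin's Axiom implies the $(2,\fc)$-injectivity of $\lc$.
In Section \ref{S4} we prove from the same axiom that operators defined on subspaces of $\lc$ of density $<\fc$ extend to endomorphisms,
and isomorphisms between such subspaces to automorphisms.
Only preorders with Knaster's property are needed.
In Section \ref{S5} we construct models, with $\fc$ arbitrarily large, in which $\lc$ is universally $(3,\fc)$-injective.
In Section \ref{S6} we consider the spaces $C(\B)$ of continuous functions on Stone spaces of Boolean algebras.
Under MA $+\,\neg$CH, if $\B$ is countable or complete and $n\ge1$, we obtain
\begin{equation}\label{EQ1}
\rp^n(C(\B))\mbox{ is $\aleph_2$-injective}\quad\Leftrightarrow\quad n=1\;\mbox{ and }\;|\B|\le\omega .
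\end{equation}
Section \ref{S7} contains homological and metric consequences.

Several ingredients have other sources.
Our preorders are relatives of Kunen's forcing for filling a gap,
and of the forcing used by Marciszewski and Plebanek \cite{MP} to split twisted sums with $c_0$.
The correction by a functional vanishing on $X$ in Section \ref{S3} comes from Veech's proof of Sobczyk's theorem \cite{Veech}.
The passage from endomorphisms to automorphisms follows Lindenstrauss and Rosenthal \cite{LR}.
The iteration in Section \ref{S5} is a version of the one of Baumgartner, Frankiewicz and Zbierski \cite{BFZ}.
In Section \ref{S6} the norm estimate goes back to \cite{Amir,Ditor},
and the convergent $\omega_1$-sequences of ultrafilters to \cite{BSV}.

\section{Basic definitions and facts}\label{S2}
\noindent
{\bf Preorders and Martin's Axiom.}
A preorder has {\it property K} iff each sequence of $\omega_1$ conditions has an uncountable subsequence of pairwise compatible conditions.
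For an infinite cardinal $\kappa$, the axiom $\MAK$ says that for any $\kappa$ dense subsets of such a preorder there is a filter meeting all of them.
It follows from MA $+\,\kappa<\fc$.
Since $\sigma$-centered preorders have property K, it implies $\kappa<{\mathfrak p}\le{\mathfrak b}\le\fc$.
For forcing we refer to \cite{Kun}.

\vspace{2mm}\noindent
{\bf Normed spaces.}
Operators are bounded and linear, and $\la D\ra$ denotes the linear span of a set $D$.
\begin{fac}\label{F1}(Folklore)
(a) If $D$ is a subset of a normed space, $C$ is a compact subset and $\delta>0$,
then there is a finite $G\subset D$ such that $\dist(y,\la G\ra)\le\dist(y,\la D\ra)+\delta$, for all $y\in C$.

(b) If $\rho_1,\rho_2$ are seminorms on a vector space $V$ and $\varphi\le\rho_1+\rho_2$ is a linear functional,
then $\varphi=\varphi_1+\varphi_2$, where the $\varphi_i$ are linear and $|\varphi_i|\le\rho_i$.
\end{fac}
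\dok
(a) Take a finite $\delta/3$-net in $C$ and choose $G$ which works for the points of the net with error $\delta/3$.

(b) Regard $\varphi$ as a functional on the diagonal of $V\times V$
and apply the Hahn--Banach theorem with the seminorm $\rho_1(v)+\rho_2(w)$.
\kdok
\begin{fac}\label{F2}(Rosenthal \cite{Ros}, Proposition 1.2)
If an operator $T:\ell_\infty(\kappa)\to E$ is an isomorphism on $c_0(\kappa)$,
then $E$ contains an isomorphic copy of $\ell_\infty(\kappa)$.
\end{fac}

\noindent
{\bf Reduced powers.}
The norm of the class $[z]\in\lc$ is $\limsup_n|z(n)|$.
Let $T:X\to\lc$ be an operator and let $D\subset X$ be linearly independent.
Choosing a representative of $Tb$ for each $b\in D$, we obtain linear functionals $t_n$ on $\la D\ra$
such that $Tx=[\la t_n(x):n\in\omega\ra]$, for $x\in\la D\ra$.
We call them {\it coordinates of $T$}. They need not be bounded on $\la D\ra$.
\begin{fac}\label{F3}
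Let $t_n$, $n\in\omega$, be coordinates of $T$ and let $F\subset D$ be finite.

(a) $\limsup_n\|t_n|_{\la F\ra}\|\le\|T\|$.

(b) Let $T$ be an isometric embedding, $g\in\la F\ra^*$, $\|g\|<M$ and $n\in\omega$.
Then there is a finitely supported sequence $a$ of reals such that $\supp(a)\subset\omega\setminus n$, $\|a\|_1<M$
and $g=\sum_ja_jt_j$ on $\la F\ra$.
\end{fac}
\dok
(a) The functionals $t_n|_{\la F\ra}$ are uniformly bounded, since they are bounded on a finite basis.
Each cluster point $g$ of them satisfies $|g(x)|\le\limsup_n|t_n(x)|\le\|T\|\|x\|$.

(b) For $x\in\la F\ra$ we have $\sup_{j\ge n}|t_j(x)|\ge\|x\|$.
By the bipolar theorem, the closure of the absolutely convex hull of $\{t_j|_{\la F\ra}:j\ge n\}$ contains the unit ball of $\la F\ra^*$.
The dimension is finite, so the hull itself contains the open unit ball.
\kdok
Boolean algebras are assumed to be non-trivial, and we use the standard facts from \cite{Kop}.
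By $\rp(\B)$ we denote the power $\B^\omega$ reduced by the Fr\'echet filter.
\begin{fac}\label{F4}(Folklore)
The spaces $\rp(C(\B))$ and $C(\rp(\B))$ are isometric.
\end{fac}
\dok
The sequences of functions taking values in a common finite set are dense in $\ell_\infty(C(\B))$.
They are exactly the simple functions over finite partitions of unity in $\B^\omega$.
The quotient norm of such a function is the largest modulus of its values on those parts which are non-zero in $\rp(\B)$.
\kdok

\section{The preorder {\boldmath$\Q_T$}}\label{S3}
Let $X\subset Y$ be Banach spaces, $\dens Y\le\kappa$, and let $T:X\to\lc$ be an operator with $\|T\|\le1$.
We fix a linearly independent set $D_0\subset X$ whose span is dense in $X$,
and a set $D_1\subset Y$ which is linearly independent modulo $X$ and whose image spans a dense subspace of $Y/X$.
Both can be taken of size $\le\kappa$.
Then $D:=D_0\cup D_1$ is linearly independent and $\la D\ra$ is dense in $Y$.
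For $F\subset D$ we write $F_0:=F\cap D_0$ and $F_1:=F\cap D_1$.
Let $t_n$, $n\in\omega$, be coordinates of $T$ on $\la D_0\ra$. The task is to define them on $D_1$.

A condition of $\Q_T$ is a quadruple $p=\la F,m,\delta,\sigma\ra$,
where $F\subset D$ is finite, $m\in\omega$, $\delta\in(0,1]$ is rational,
$\sigma$ is a rational-valued function on $F_1\times m$, and
\begin{equation}\label{EQ2}
\forall n\ge m\;\;\|t_n|_{\la F_0\ra}\|<1+\delta .
\end{equation}
For $n<m$ let $p_n$ be the linear functional on $\la F\ra$ which agrees with $t_n$ on $F_0$ and with $\sigma(\cdot,n)$ on $F_1$.
We put $q\le p$ iff $F^q\supset F^p$, $m^q\ge m^p$, $\delta^q\le\delta^p$, $\sigma^q\supset\sigma^p$ and
\begin{equation}\label{EQ3}
\forall n\in[m^p,m^q)\;\;\|q_n|_{\la F^p\ra}\|<2+4\delta^p .
\end{equation}
This relation is reflexive and transitive.
The difference between the bounds in (\ref{EQ2}) and (\ref{EQ3}) is what makes amalgamation possible.

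\begin{prop}\label{P1}
(a) Let $p\in\Q_T$, let $G\supset F^p$ be a finite subset of $D$, let $\delta'\in(0,\delta^p]$ be rational and $k\in\omega$.
Then there is $q\le p$ such that $F^q=G$, $\delta^q=\delta'$ and $m^q\ge k$.

(b) $\Q_T$ has property K.
\end{prop}
\dok
(a) Let $p=\la F,m,\delta,\sigma\ra$.
By Fact \ref{F3}(a) there is $m'\ge\max\{m,k\}$ such that (\ref{EQ2}) holds for $G$, $m'$ and $\delta'$.
For $n\in[m,m')$ we extend $t_n|_{\la F_0\ra}$ to a functional on $\la F\ra$ of norm $<1+\delta$.
After a small perturbation its values on $F_1$ are rational, and we use them to extend $\sigma$ to $F_1\times m'$.
On $(G_1\setminus F_1)\times m'$ we put zeros.

(b) Let $p^\alpha\in\Q_T$, for $\alpha<\omega_1$.
Passing to an uncountable subsequence, we assume that these conditions have the same $\delta$
and that their first components $F^\alpha$ form a $\Delta$-system with root $R'$.
On $\la R'_1\ra$ the function $\dist(\cdot,X)=\dist(\cdot,\la D_0\ra)$ is a norm.
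Applying Fact \ref{F1}(a) to its unit sphere, we obtain a finite set $R$ such that $R'\subset R\subset R'\cup D_0$ and
\begin{equation}\label{EQ4}
\dist(y,\la R_0\ra)\le(1+\delta)\dist(y,X)
\end{equation}
for $y\in\la R_1\ra$.
Adding an element of $\la R_0\ra$ to $y$ changes neither side, so (\ref{EQ4}) holds for all $y\in\la R\ra$.

By (a) there are $q^\alpha\le p^\alpha$ with first components $F^\alpha\cup R$ and with the same $\delta$.
These sets form a $\Delta$-system with root $R$.
The {\it shape} of $q^\alpha=\la F,m,\delta,\sigma\ra$ is the pair $\la m,\sigma|_{R_1\times m}\ra$.
There are only countably many shapes.
So it suffices to show that two of these conditions having the same shape,
say $q=\la F,m,\delta,\sigma\ra$ and $q'=\la F',m,\delta,\sigma'\ra$, are compatible.

Choose $m'\ge m$ such that (\ref{EQ2}) holds for $F\cup F'$, $m'$ and $\delta$, and let $n\in[m,m')$.
Since $q$ and $q'$ satisfy (\ref{EQ2}), there are $h\in\la F\ra^*$ and $h'\in\la F'\ra^*$, of norm $<1+\delta$,
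which agree with $t_n$ on $F_0$ and on $F'_0$ respectively.
The functional $h'-h$ is defined on $\la R\ra$ and vanishes on $\la R_0\ra$. By (\ref{EQ4}), for $y\in\la R\ra$ we have
$$|(h'-h)(y)|\le2(1+\delta)\dist(y,\la R_0\ra)\le2(1+\delta)^2\dist(y,X).$$
By the Hahn--Banach theorem it extends to a functional $d$ on $Y$ satisfying $|d(y)|\le2(1+\delta)^2\dist(y,X)$, for all $y\in Y$.
In particular, $d$ vanishes on $X$. Let
$$g:=h+\tfrac12d\;\mbox{ on }\la F\ra\qquad\mbox{and}\qquad g':=h'-\tfrac12d\;\mbox{ on }\la F'\ra .$$
These functionals still agree with $t_n$ on $F_0$ and on $F'_0$, they agree with each other on $R=F\cap F'$, and
\begin{equation}\label{EQ5}
\|g\|,\|g'\|<(1+\delta)+(1+\delta)^2\le2+4\delta .
\end{equation}
Thus $g$ and $g'$ define one function on $F_1\cup F'_1$.
Let $\tau(\cdot,n)$ be a rational approximation of it, close enough to preserve the strict bound $2+4\delta$ on both spans.
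For $n<m$ we put $\tau(\cdot,n):=\sigma(\cdot,n)\cup\sigma'(\cdot,n)$, which is a function because the shapes are equal.
Then $\la F\cup F',m',\delta,\tau\ra\le q,q'$.
\kdok

\begin{te}\label{T1}
$(\MAK)$ The space $\lc$ is $(2,\kappa^+)$-injective.
\end{te}
\dok
Let $X$, $Y$ and $T$ be as above. By Proposition \ref{P1} there is a filter $\mathcal G\subset\Q_T$ meeting the dense sets
\begin{equation}\label{EQ6}
\Delta_{F,k}:=\{p:F\subset F^p\land m^p\ge k\land\delta^p\le1/k\},\quad F\in[D]^{<\omega},\;k\ge1 .
\end{equation}
Then $\sigma:=\bigcup_{p\in\mathcal G}\sigma^p$ is a function on $D_1\times\omega$.
We extend each $t_n$ linearly to $\la D\ra$ by $t_n(b):=\sigma(b,n)$, for $b\in D_1$.
If $p\in\mathcal G$ and $n\ge m^p$, there is $q\in\mathcal G$ such that $q\le p$ and $m^q>n$,
and (\ref{EQ3}) gives $\|t_n|_{\la F^p\ra}\|<2+4\delta^p$.
Hence $\limsup_n|t_n(y)|\le2\|y\|$, for each $y\in\la D\ra$.
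So the mapping $y\mapsto[\la t_n(y):n\in\omega\ra]$ extends to an operator on $Y$ of norm $\le2$.
It agrees with $T$ on $\la D_0\ra$ and, therefore, on $X$.
\kdok
The following known argument shows that the constant cannot be improved.
\begin{ex}\label{EX1}\rm
In ZFC, $\lc$ is not $(\lambda,\aleph_2)$-injective for any $\lambda<2$.
Let $A_\alpha,B_\alpha\subset\omega$, $\alpha<\omega_1$, be a Hausdorff gap, and regard $\lc=C(\omega^*)$ as a subspace of $\ell_\infty(\omega^*)$.
Let $y\in\ell_\infty(\omega^*)$ be equal to $1$ on $\bigcup_\alpha A_\alpha^*$, to $-1$ on $\bigcup_\alpha B_\alpha^*$ and to $0$ elsewhere.
Let $X$ be the closed span of the functions $\chi_{A_\alpha^*}$ and $\chi_{B_\alpha^*}$.
Suppose that the inclusion $X\to\lc$ has an extension of norm $<2$ to $X+\R y$, which sends $y$ to $[z]$.
We have $\|y-2\chi_{A_\alpha^*}\|\le1$ and $\|y+2\chi_{B_\alpha^*}\|\le1$.
So $z$ is positive at almost all points of each $A_\alpha$ and negative at almost all points of each $B_\alpha$.
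Then the set $\{n:z(n)>0\}$ separates the gap, which is impossible.
\end{ex}

\section{Small subspaces of {\boldmath$\lc$}}\label{S4}
\subsection{Endomorphisms}
Now let $X\subset\lc$ be a subspace of density $\le\kappa$ and let $T:X\to\lc$, where $\|T\|\le1$.
We want to extend $T$ to the whole of $\lc$, so we force a matrix instead of separate values.
Let $D\subset X$ be a linearly independent set of size $\le\kappa$ with dense span.
Let $t_n$ be coordinates of $T$ and let $e_j$ be coordinates of the inclusion $X\to\lc$, both on $\la D\ra$.
A {\it row} is a finitely supported sequence $a$ of rationals, and $a\cdot e:=\sum_ja_je_j$.

A condition of $\M_T$ is a quadruple $p=\la F,m,\delta,\la a^n:n<m\ra\ra$,
where $F\subset D$ is finite, $m\in\omega$, $\delta\in(0,1]$ is rational,
each $a^n$ is a row supported in $\omega\setminus n$, and
\begin{equation}\label{EQ7}
\forall n\ge m\;\;\|t_n|_{\la F\ra}\|<1+\delta .
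\end{equation}
We put $q\le p$ iff $F^q\supset F^p$, $m^q\ge m^p$, $\delta^q\le\delta^p$,
the sequence of rows of $q$ extends that of $p$, and each new row $a^n$ satisfies
\begin{equation}\label{EQ8}
\|a^n\|_1<3+4\delta^p\quad\mbox{and}\quad\|(a^n\cdot e-t_n)|_{\la F^p\ra}\|<5\delta^p .
\end{equation}
The {\it shape} of a condition is obtained by deleting $F$. Again there are countably many shapes.

\begin{prop}\label{P2}
Both statements of Proposition \ref{P1} hold for $\M_T$.
\end{prop}
\dok
(a) Choose $m'\ge\max\{m^p,k\}$ such that (\ref{EQ7}) holds for $G$, $m'$ and $\delta'$.
For $n\in[m^p,m')$ apply Fact \ref{F3}(b) to the coordinates $e_j$ and the functional $t_n|_{\la F^p\ra}$.
A rational approximation of the resulting sequence satisfies (\ref{EQ8}).

(b) Let $p^\alpha$, $\alpha<\omega_1$, be conditions with first components $F^\alpha$; we may assume that they have the same $\delta$.
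Let $D^\alpha:=\bigcup_{\beta<\alpha}F^\beta$.
By Fact \ref{F1}(a), for each limit $\alpha$ there is a finite $R^\alpha\subset D^\alpha$ such that
\begin{equation}\label{EQ9}
\forall x'\in\la F^\alpha\ra\;\;\dist(x',\la R^\alpha\ra)\le\dist(x',\la D^\alpha\ra)+\delta\|x'\| .
\end{equation}
Each $R^\alpha$ is contained in a countable set $D^\gamma$ with $\gamma<\alpha$.
So, by Fodor's lemma, there are an uncountable set $I$ and a finite set $R$ such that $R^\alpha=R$, for all $\alpha\in I$.
By (a) and Fact \ref{F3}(a), for $\alpha\in I$ there is $q^\alpha\le p^\alpha$, with the same $F^\alpha$ and $\delta$,
whose length $m$ is so large that
\begin{equation}\label{EQ10}
\forall n\ge m\;\;\|t_n|_{\la F^\alpha\cup R\ra}\|<1+\delta .
\end{equation}
It suffices to show that $q^\beta$ and $q^\alpha$ are compatible whenever $\beta<\alpha$ belong to $I$ and the two conditions have the same shape.

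Let $m$ be their common length, $n\ge m$, $x\in\la F^\beta\ra$ and $x'\in\la F^\alpha\ra$.
Since $-x\in\la D^\alpha\ra$, by (\ref{EQ9}) there is $r\in\la R\ra$ such that $\|x'-r\|\le\|x+x'\|+\delta\|x'\|$.
Then $\|x+r\|\le2\|x+x'\|+\delta\|x'\|$. Using (\ref{EQ10}) for both $\alpha$ and $\beta$, we obtain
\begin{eqnarray*}
t_n(x+x')&=&t_n(x+r)+t_n(x'-r)\\
&\le&(1+\delta)\big(3\|x+x'\|+2\delta\|x'\|\big)\\
&\le&3(1+\delta)\|x+x'\|+4\delta\|x'\| .
\end{eqnarray*}
We apply Fact \ref{F1}(b) on $\la F^\beta\ra\times\la F^\alpha\ra$ to the last two seminorms.
The first summand of the decomposition depends only on $x+x'$.
So there is a functional $g$ on $\la F^\beta\cup F^\alpha\ra$ such that
$$\|g\|\le3(1+\delta)\quad\mbox{and}\quad|t_n(x+x')-g(x+x')|\le4\delta\|x'\| .$$
Thus $g=t_n$ on $\la F^\beta\ra$ and $\|(g-t_n)|_{\la F^\alpha\ra}\|\le4\delta$.
By Fact \ref{F3}(b) and rational approximation, there is a row $a^n$, supported in $\omega\setminus n$,
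which satisfies (\ref{EQ8}) for both conditions.

Finally, choose $m'\ge m$ such that (\ref{EQ7}) holds for $F^\beta\cup F^\alpha$, $m'$ and $\delta$.
Appending the rows $a^n$, $n\in[m,m')$, to the common sequence of rows gives a common extension.
\kdok

\begin{te}\label{T2}
$(\MAK)$ If $X\subset\lc$ and $\dens X\le\kappa$,
then each operator $T:X\to\lc$ extends to an operator $S:\lc\to\lc$ such that $\|S\|\le3\|T\|$.
\end{te}
\dok
Let $\|T\|\le1$. By Proposition \ref{P2} there is a filter in $\M_T$ meeting the sets defined as in (\ref{EQ6}).
It provides rows $a^n$, $n\in\omega$, such that $\supp(a^n)\subset\omega\setminus n$.
By (\ref{EQ8}) we have $\limsup_n\|a^n\|_1\le3$ and $(a^n\cdot e)(x)-t_n(x)\to0$, for each $x\in\la D\ra$.
For $z\in\ell_\infty$ it follows that $\limsup_n|\sum_ja^n_jz(j)|\le3\limsup_j|z(j)|$.
So $S[z]:=[\la\sum_ja^n_jz(j):n\in\omega\ra]$ is a well defined operator of norm $\le3$, and $S=T$ on $\la D\ra$.
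\kdok

\subsection{Automorphisms}
\begin{te}\label{T3}
$(\MAK)$ Each isomorphism $T:X_1\to X_2$ between subspaces of $\lc$ of density $\le\kappa$ extends to an automorphism of $\lc$.
\end{te}
\dok
Let $E:=\lc$, and let $Z\subset\ell_\infty$ be a set of size $\le\kappa$ representing a dense subset of $X_1\cup X_2$.
Take a free ultrafilter $\mathcal U$ on $\omega$.
Since $\kappa<{\mathfrak p}$, the sets $\{n:|z(n)-\lim_{\mathcal U}z|<1/k\}$, for $z\in Z$ and $k\ge1$,
have an infinite pseudointersection $\{n_0<n_1<\cdots\}$.
For $z\in\ell_\infty$ let $(Pz)(n_{2k}):=z(n_{2k})-z(n_{2k+1})$ and let $Pz$ be zero elsewhere.
This formula induces a projection $P$ of $E$ whose range is isometric to $E$
and whose kernel $E_0$ contains $X_1\cup X_2$.
So we may identify $E$ with $E_0\oplus E$, each $x\in E_0$ corresponding to $(x,0)$.

By Theorem \ref{T2} there are $S,S':E\to E$ extending $T$ and $T^{-1}$. Let $Q:={\rm id}-P:E\to E_0$.
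Consider the four automorphisms of $E_0\oplus E$ which send $(x,y)$ to
$$(x,\,y+Sx),\qquad(x-QS'y,\,y),\qquad(x+Qy,\,y),\qquad(x,\,y-x).$$
Applied in this order, for $x\in X_1$ they give
$(x,0)\mapsto(x,Tx)\mapsto(0,Tx)\mapsto(Tx,Tx)\mapsto(Tx,0)$.
\kdok

\section{Universal injectivity}\label{S5}
\subsection{Copies of {\boldmath$\ell_\infty(\kappa)$}}
\begin{te}\label{T4}
$(\MAK)$ The space $\lc$ is universally $\kappa^+$-injective iff it contains an isomorphic copy of $\ell_\infty(\kappa)$.
If it contains an isometric copy, then it is universally $(3,\kappa^+)$-injective.
\end{te}
\dok
Let $W\subset\lc$ be a copy of $\ell_\infty(\kappa)$, let $X\subset Y$, $\dens X\le\kappa$ and $T:X\to\lc$.
There is an embedding $i:X\to W$ and, since $W$ is injective, it extends to an operator $\tilde\imath:Y\to W$.
By Theorem \ref{T2} the operator $Ti^{-1}:i[X]\to\lc$ extends to an endomorphism $S$ of $\lc$. Then $S\tilde\imath$ extends $T$.
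If the copy is isometric, we can take $i$ isometric and $\|\tilde\imath\|\le1$, which gives $\|S\tilde\imath\|\le3\|T\|$.

Conversely, since $\kappa<\fc$, an almost disjoint family gives an embedding $c_0(\kappa)\to\lc$.
If it extends to $\ell_\infty(\kappa)$, we apply Fact \ref{F2}.
\kdok

\subsection{The iteration}
Let $\theta=\theta^{<\theta}>\omega_1$ be a regular cardinal and let $\Ev$ be the set of even ordinals below $\theta$.
We consider finite support iterations $\la\P_\alpha,\dot\Q_\alpha:\alpha<\theta\ra$ of the following form.
For odd $\alpha$, the preorder $\Q_\alpha$ has property K in $V^{\P_\alpha}$.
For even $\alpha$ we are given a non-empty bounded set $A_\alpha\subset\theta$ in $V^{\P_\alpha}$,
and $\Q_\alpha$ adds a real $x_\alpha\in2^\omega$.

To define it, call a function $\varphi:F\to2$, where $F\in[\Ev]^{<\omega}$, {\it realized}
iff there is $\xi<\theta$ such that $\varphi(\beta)=\chi_{A_\beta}(\xi)$, for all $\beta\in F$.
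Restrictions of a realized function are realized, and it has a realized extension to each larger finite set.
Let $x(F,n):=\la x_\beta(n):\beta\in F\ra$.
For even $\alpha$, a condition of $\Q_\alpha$ is a pair $\la\sigma,G\ra$,
where $\sigma\in2^{<\omega}$, $G\in[\Ev\cap\alpha]^{<\omega}$ and $x(G,n)$ is realized for all $n\ge|\sigma|$.
We put $\la\tau,H\ra\le\la\sigma,G\ra$ iff $\tau\supset\sigma$, $H\supset G$ and
\begin{equation}\label{EQ11}
\forall n\in[\,|\sigma|,|\tau|)\;\;\;x(G,n)\cup\{\la\alpha,\tau(n)\ra\}\mbox{ is realized}.
\end{equation}
The largest condition is $\la\emptyset,\emptyset\ra$, and $x_\alpha$ is the union of the first components of the generic filter.

\begin{prop}\label{P3}
For each $\alpha\le\theta$ we have

(a) in $V^{\P_\alpha}$, if $F\in[\Ev\cap\alpha]^{<\omega}$, then a function $\varphi:F\to2$ is realized iff $\varphi=x(F,n)$ for infinitely many $n$;

(b) $\P_\alpha$ has property K.
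\end{prop}
\dok
(a) We use induction, and only the step from an even $\alpha$ to $\alpha+1$ needs an argument.
If $\la\sigma,G\ra\in\Q_\alpha$, then $\sigma$ can be prolonged arbitrarily far subject to (\ref{EQ11}).
By the induction hypothesis, after a long enough prolongation any given finite subset of $\Ev\cap\alpha$ can be added to $G$.
So, by genericity, $x_\alpha$ is total and, for $F\subset\Ev\cap(\alpha+1)$ finite, $x(F,n)$ is realized for almost all $n$.

Conversely, let $\varphi$ be realized and let $\la\sigma,G\ra$ be a condition with $F\subset G\cup\{\alpha\}$.
Extend $\varphi$ to a realized $\psi$ on $G\cup\{\alpha\}$.
There are arbitrarily large $n$ with $x(G,n)=\psi|_G$, and for such $n\ge|\sigma|$ we can prolong $\sigma$ to $\tau$ with $\tau(n)=\psi(\alpha)$.
So, generically, $\varphi$ occurs infinitely often.

(b) For sets $F,F'$ of the same size, let $x(F,n)\cong x(F',n)$ mean that the two functions correspond under the increasing bijection $F\to F'$.
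We prove the following stronger statement by induction on $\alpha$.

\vspace{1mm}\noindent
{\it Claim.} Let $p_i\in\P_\alpha$ and $F_i\in[\Ev\cap\alpha]^k$, for $i<\omega_1$.
Then there is an uncountable $I\subset\omega_1$ such that for distinct $i,j\in I$ there are $q\le p_i,p_j$ and $m\in\omega$ for which $q$ forces
\begin{equation}\label{EQ12}
\forall n<m\;\;x(F_i,n)\cong x(F_j,n)\quad\mbox{and}\quad\forall n\ge m\;\;x(F_i\cup F_j,n)\mbox{ is realized}.
\end{equation}
For $\alpha=0$ this is trivial.

{\it Case 1}: $\alpha=\gamma+1$, where $\gamma$ is odd. Then $F_i\subset\gamma$.
By the induction hypothesis $\P_\gamma$ is ccc.
So some $r\in\P_\gamma$ forces that $p_i|_\gamma$ belongs to the generic filter for uncountably many $i$.
Let $r$ force that $\dot J$ is an uncountable set of such indices for which the conditions $p_i(\gamma)$ are pairwise compatible.
For uncountably many $i$ there is $r_i\le r,p_i|_\gamma$ forcing $i\in\dot J$.
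We apply the induction hypothesis to these $r_i$ and $F_i$.
The resulting condition below $r_i$ and $r_j$ forces (\ref{EQ12}) and forces that $p_i(\gamma)$ and $p_j(\gamma)$ are compatible.
It remains to append a name for a common extension.

{\it Case 2}: $\alpha$ is a limit ordinal or the successor of an even ordinal.
Let us say that $p$ is {\it determined on} a finite set $F\subset\Ev\cap\alpha$ iff $\supp(p)\cap\Ev\subset F$ and for each $\beta\in F$

-- $p|_\beta$ decides $p(\beta)$, say as $\la\sigma_\beta,G_\beta\ra$, and $G_\beta\subset F$;

-- $p|_\beta$ decides which functions on $G_\beta\cup\{\beta\}$ are realized.

\noindent
For any $p$ and $F$ there is $p'\le p$ which is determined on some $F'\supset F$.
This follows by induction on $\beta:=\max(F\cup(\supp(p)\cap\Ev))$:
first strengthen $p|_\beta$ to make the two decisions at $\beta$,
and then apply the induction hypothesis to that condition and to $(F\cap\beta)\cup G_\beta$.

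So we assume that $p_i$ is determined on $F_i'\supset F_i$.
If $\alpha$ is a successor, let $\gamma$ be its predecessor.
If $\alpha$ is a limit, we assume that the sets $\supp(p_i)\cup F_i'$ form a $\Delta$-system, and take $\gamma<\alpha$ above the root.
The {\it shape} of $p_i$ consists of the size of $F'_i$ and of the following data, transferred to $|F'_i|$ by the increasing bijection:
the sets $F_i$ and $F_i'\cap\gamma$ and, for each $\beta\in F_i'$, the objects $\sigma_\beta$, $G_\beta$ and the list of realized functions on $G_\beta\cup\{\beta\}$.
There are countably many shapes, so we assume that all $p_i$ have the same one.
Let $m_0$ bound the lengths of the sequences $\sigma_\beta$.
Choose $r_i\le p_i|_\gamma$ in $\P_\gamma$ deciding $x(F_i'\cap\gamma,n)$ for all $n<m_0$.
We may assume that, up to $\cong$, these decisions do not depend on $i$.

Let $I$ be given by the induction hypothesis for $r_i$ and $F_i'\cap\gamma$, and let $i,j\in I$ be distinct.
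There are $q'\le r_i,r_j$ and $m$ such that $q'$ forces (\ref{EQ12}) for $F_i'\cap\gamma$ and $F_j'\cap\gamma$.
By the choice of the $r_i$ this remains true if $m$ is replaced by $\max\{m,m_0\}$, so let $m\ge m_0$.

Let $H:=F_i'\cup F_j'$. We continue $q'$ to a condition $q\le p_i,p_j$ by recursion on $\beta\in[\gamma,\alpha)$,
preserving the requirement that $q|_\beta$ forces $x(H\cap\beta,n)$ to be realized for all $n\ge m$.
If $\beta\notin H$, then at most one of $p_i(\beta)$ and $p_j(\beta)$ is non-trivial, and we copy it.
If $\beta\in H$, let $q(\beta)$ be a name for $\la\tau_\beta,H\cap\beta\ra$,
where $\tau_\beta\in2^m$ extends $\sigma_\beta$ and, for $n\in[\,|\sigma_\beta|,m)$,
\begin{equation}\label{EQ13}
\tau_\beta(n):=\min\big\{\varepsilon<2:x(G_\beta,n)\cup\{\la\beta,\varepsilon\ra\}\mbox{ is realized}\big\}.
\end{equation}
Here $\sigma_\beta$ and $G_\beta$ are taken from $p_i$ if $\beta\in F_i'$, and from $p_j$ if $\beta\in F_j'$.
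The minimum exists because $\la\sigma_\beta,G_\beta\ra$ is forced to be a condition.
If $\beta$ belongs to both sets, then $\beta=\gamma$ and $\alpha=\gamma+1$.
In this situation the two definitions agree, by the equality of shapes and the choice of $q'$.
By the requirement, $q(\beta)$ is forced to be a condition. By (\ref{EQ13}) it extends $p_i(\beta)$ and $p_j(\beta)$,
and by (\ref{EQ11}) the requirement holds at $\beta+1$.

Thus $q$ forces that $x(H,n)$ is realized for all $n\ge m$.
Let $n<m$. The values of $x(F_i',n)$ and $x(F_j',n)$ correspond below $\gamma$.
Each later value is either read from $\sigma_\beta$ or computed by (\ref{EQ13}) from earlier values, by a rule depending only on the shape.
So $q$ forces $x(F_i',n)\cong x(F_j',n)$. Restricting to $F_i$ and $F_j$, we obtain (\ref{EQ12}).
\kdok

\begin{te}\label{T5}
If $\theta=\theta^{<\theta}>\omega_1$ is regular, then there is a ccc extension in which $\fc=\theta$
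and the space $\lc$ is $(2,\fc)$-injective and universally $(3,\fc)$-injective.
\end{te}
\dok
We use an iteration of the above form with iterands of size $<\theta$. It is ccc by Proposition \ref{P3}(b).
So each bounded subset of $\theta$ in the final model appears in an intermediate model,
and there are only $\theta$ nice names for such sets.
By the usual bookkeeping we arrange that each non-empty bounded subset of $\theta$ in the final model is some $A_\alpha$,
and that each preorder on an ordinal $<\theta$ is considered at cofinally many odd stages.
At such a stage we force with it if it has property K in the current model, and otherwise we force trivially.
Cohen reals are added cofinally often and $\theta^\omega=\theta$, so $\fc=\theta$ in the final model. We work there, with $\omega\le\kappa<\theta$.

By Proposition \ref{P3}(a), a Boolean combination of the sets $A_\alpha$ is non-empty
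iff the same combination of the sets $x_\alpha^{-1}[\{1\}]$ is infinite.
So the subalgebra of $P(\theta)$ generated by the bounded sets embeds in $P(\omega)/\Fin$.
Consequently $\lc$ contains an isometric copy of $\ell_\infty(\kappa)$.

Consider a preorder $\Q_T$ or $\M_T$ with $|D|\le\kappa$.
It is determined by the index set $D$ (with its partition, in the first case), the norms of the rational combinations of elements of $D$,
and the values of the coordinates on the basis vectors.
These data are coded by a subset of $\kappa$, so they belong to all sufficiently late intermediate models.
In each such model they define, by completion, spaces and an operator satisfying the assumptions of Section \ref{S3} or \ref{S4}.
The preorder defined there is the same one, since norms of functionals on finite-dimensional spans are computed from rational combinations.
By Propositions \ref{P1} and \ref{P2}, which are theorems of ZFC, it has property K in each of these models.
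Hence we forced with it at some stage, and there is a filter meeting all the sets (\ref{EQ6}).

Such filters are the only use of $\MAK$ in the proofs of Theorems \ref{T1} and \ref{T2} and of the last statement of Theorem \ref{T4}.
So their conclusions hold for all $\kappa<\fc$.
\kdok

\section{Reduced powers with infinite factors}\label{S6}
Let $\Sigma:={}^{<\omega}\omega_1$.
We show that a copy of this tree, together with suitably convergent points, prevents $\aleph_2$-injectivity.
\begin{prop}\label{P4}
Let $K$ be a compact space and, for $s\in\Sigma$, let $a_s\subset K$ be clopen and $p_s\in a_s$, where $a_\emptyset=K$.
Suppose that for each $s\in\Sigma$

(i) the sets $a_{s^\frown\xi}$, $\xi<\omega_1$, are pairwise disjoint subsets of $a_s$;

(ii) for each $f\in C(K)$ we have $f(p_{s^\frown\xi})=f(p_s)$, for all but countably many $\xi$.

\noindent
Then $C(K)$ is not $\aleph_2$-injective.
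\end{prop}
\dok
In $\ell_\infty(\Sigma)$ let $u_s$ be the characteristic function of the cone $[s]:=\{t\in\Sigma:t\supset s\}$,
and let $v_s$ be that of $\bigcup\{[s^\frown\xi]:\xi\mbox{ even}\}$.
Let $X$ be the closed span of all $u_s$ and $Y$ the closed span of all $u_s$ and $v_s$; then $\dens Y\le\aleph_1$.
By (i), each value of a finite sum $\sum c_s\chi_{a_s}$ is a value of $\sum c_su_s$.
So $Tu_s:=\chi_{a_s}$ defines an operator $T:X\to C(K)$.
Suppose that $\widetilde T:Y\to C(K)$ extends $T$, and let $\mu_s(y):=(\widetilde Ty)(p_s)$. Then $\mu_s(u_s)=1$.

By recursion we find $s_k\in\Sigma$ and $y_k\in Y$ such that
$$\|y_k\|\le1,\qquad y_k=1\mbox{ on }[s_k]\qquad\mbox{and}\qquad\mu_{s_k}(y_k)\ge k+1 ,$$
which contradicts the boundedness of $\widetilde T$.
Let $s_0:=\emptyset$ and $y_0:=u_\emptyset$.
Given $s=s_k$, choose $w\in\{v_s,u_s-v_s\}$ with $\mu_s(w)\le1/2$ and let $y:=y_k-2w$.
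Then $\|y\|\le1$, $\mu_s(y)\ge k$, and $y=-1$ on $[s^\frown\xi]$ for uncountably many $\xi$.
By (ii) one of these $\xi$ satisfies $\mu_{s^\frown\xi}(y)=\mu_s(y)$.
We put $s_{k+1}:=s^\frown\xi$ and $y_{k+1}:=y+2u_{s^\frown\xi}$.
\kdok

\begin{te}\label{T6}
If a Boolean algebra $\B$ has an uncountable independent subset, then $\rp(C(\B))$ is not $\aleph_2$-injective.
\end{te}
\dok
By Fact \ref{F4} it suffices to verify the assumptions of Proposition \ref{P4} for the Stone space of $\rp(\B)$,
whose points we regard as homomorphisms into $2$.
Let $e_s$, $s\in\Sigma$, be independent elements of $\B$; they will serve as labels.
Let $\F$ be the completion of the free algebra which they generate.
By Sikorski's extension theorem there is a homomorphism $h:\B\to\F$ fixing each $e_s$.
Let $\pi_s$ be the automorphism of $\F$ which sends $e_s$ to its complement and fixes the other generators.
Since $\F$ is ccc, each of its elements is a join of countably many elements of the free algebra.
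So it is fixed by all but countably many $\pi_s$.

Let $q_\emptyset:\F\to2$ be a homomorphism vanishing on all generators, and let $q_{s^\frown\xi}:=q_s\circ\pi_{s^\frown\xi}$.
Then $q_s(e_t)=1$ iff $\emptyset\ne t\subset s$.
Also, for $c\in\F$ we have $q_{s^\frown\xi}(c)=q_s(c)$, for all but countably many $\xi$.

Write each $\xi<\omega_1$ as the union of an increasing sequence of finite sets $N(\xi,n)$, $n\in\omega$.
We define $b_s\in\B^\omega$ by $b_\emptyset(n):=1$ and
$$\textstyle b_{s^\frown\xi}(n):=b_s(n)\wedge e_{s^\frown\xi}\wedge\bigwedge_{\eta\in N(\xi,n)}\neg e_{s^\frown\eta},$$
and let $a_s:=[b_s]\in\rp(\B)$.
If $\eta<\xi$, then $b_{s^\frown\xi}(n)\wedge b_{s^\frown\eta}(n)=0$ as soon as $\eta\in N(\xi,n)$, so (i) holds.
Fix a free ultrafilter $\mathcal U$ on $\omega$ and let
$$p_s([b]):=\lim\nolimits_{n\to\mathcal U}\,q_s(h(b(n))),\quad\mbox{for }b\in\B^\omega .$$
We have $q_s(h(b_s(n)))=1$ for all $n$, so $p_s(a_s)=1$.
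Since $b$ has only countably many coordinates, $p_{s^\frown\xi}([b])=p_s([b])$ for all but countably many $\xi$.
This gives (ii) for simple functions and, by uniform approximation, for all continuous functions.
\kdok

\begin{te}\label{T7}
$(\MAK$, $\kappa\ge\omega_1)$

(a) If $|\B|\le\omega$, then $\rp(C(\B))$ is $(2,\kappa^+)$-injective.

(b) If $\B$ is countable or complete and $n\ge1$, then (\ref{EQ1}) holds.
\end{te}
\dok
(a) Let $\B$ be the union of an increasing sequence of finite subalgebras $\B_k$.
For $f\in\omega^\omega$ let $\mathbb A_f$ be the image of $\prod_n\B_{f(n)}$ in $\rp(\B)$; this subalgebra is isomorphic to $P(\omega)/\Fin$.
Since $\kappa<{\mathfrak b}$, any $\kappa$ elements of $\rp(\B)$ belong to one $\mathbb A_f$.
So each subspace of $C(\rp(\B))$ of density $\le\kappa$ lies in an isometric copy of $\lc$, and we apply Theorem \ref{T1}.

(b) An infinite complete algebra contains a copy of $P(\omega)$, and each reduced power contains a copy of $P(\omega)/\Fin$.
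Both of these algebras have uncountable independent subsets.
So Theorem \ref{T6} and Fact \ref{F4} cover all cases not covered by (a).
\kdok
\begin{ex}\label{EX2}\rm
Under CH the algebras $P(\omega)/\Fin$ and $\rp(P(\omega))$ are isomorphic, by Parovi\v cenko's theorem.
So Theorem \ref{T6} recovers the known failure of the $\aleph_2$-injectivity of $\lc$ under CH.
Together with Theorem \ref{T5}, this shows that both properties in ($\ast$) are independent of ZFC.
\end{ex}

\section{Some consequences}\label{S7}
\paragraph{Higher extension groups}
For the groups $\Ext^n$ of Banach spaces and their long exact sequences we refer to \cite{CCG}.
\begin{cor}\label{C1}
$(\MAK)$ If $\dens Z\le\kappa$, then $\Ext^n(Z,\lc)=0$, for all $n\ge1$, and $\Ext^n(Z,c_0)=0$, for all $n\ge2$.
In particular, $\Ext^2(c_0(\omega_1),c_0)=0$ under {\rm MA}$_{\aleph_1}$.
\end{cor}
\dok
Write $Z=\ell_1(\kappa)/N$. The group $\Ext^1(Z,\lc)$ consists of the operators $N\to\lc$ modulo those which extend to $\ell_1(\kappa)$,
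so it vanishes by Theorem \ref{T1}.
For $n\ge1$ we have $\Ext^{n+1}(Z,\lc)\cong\Ext^n(N,\lc)$ and $\dens N\le\kappa$, and the first statement follows by induction.
Since $\ell_\infty$ is injective, $\Ext^{n+1}(Z,c_0)\cong\Ext^n(Z,\lc)$, for $n\ge1$.
\kdok

\paragraph{Lipschitz mappings}
Theorem \ref{T1} also has a non-linear form.
\begin{cor}\label{C2}
$(\MAK)$ If $M$ is a metric space of density $\le\kappa$ and $\emptyset\ne N\subset M$,
then each $L$-Lipschitz mapping $f:N\to\lc$ extends to a $2L$-Lipschitz mapping on $M$.
\end{cor}
\dok
Choose a base point in $N$ and translate $f$ so that it vanishes there.
Then $f$ induces an operator of norm $\le L$ on the Lipschitz-free space over $N$.
That space is isometrically a subspace of the free space over $M$, which has density $\le\kappa$ (see \cite{Wea}).
We extend the operator by Theorem \ref{T1} and restrict the extension to $M$.
\kdok

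\end{document}
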